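\documentclass[11pt]{article}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{constr}[theorem]{Construction}
\newcommand{\ceil}[1]{\left\lceil{#1}\right\rceil}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nb}{\overline{N}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Exact positive codegree thresholds and degree sequences\\ for Hamilton cycles in hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For all $k\geq 3$ and $1\leq\ell\leq k-1$, and all large $n$ divisible by $k-\ell$, we determine exactly the minimum positive codegree which forces a Hamilton $\ell$-cycle in a $k$-uniform hypergraph on $n$ vertices without isolated vertices. Mycroft and Z\'arate-Guer\'en found this threshold asymptotically, and Letzter and Ranganathan found it to within one for $(k,\ell)\neq(3,1)$. We also determine asymptotically which lower bounds on the positive degrees of sets of sizes $1,\dots,k-1$ together force a Hamilton $\ell$-cycle. The known asymptotic theorems for minimum codegree and for minimum positive codegree are the two extreme cases of this result.
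\end{abstract}

\section{Introduction}

Dirac~\cite{Dirac} proved that a graph on $n\geq 3$ vertices has a Hamilton cycle if all its degrees are at least $n/2$, and this bound cannot be lowered. To extend his theorem to $k$-graphs (that is, $k$-uniform hypergraphs) one must choose both a notion of cycle and a notion of degree. The usual choice of cycle is the \emph{$\ell$-cycle}, where $1\leq\ell\leq k-1$. Its vertices are arranged in a cyclic order, and its edges are intervals of $k$ vertices, each beginning $k-\ell$ places after the previous one. A $k$-graph on $n$ vertices can therefore have a spanning, or \emph{Hamilton}, $\ell$-cycle only if $k-\ell$ divides $n$. The cases $\ell=k-1$ and $\ell=1$ are called \emph{tight} and \emph{loose}.

The classical choice of degree is the minimum codegree $\delta(H)$, the least number of edges containing a set of $k-1$ vertices. This vanishes as soon as one pair of vertices lies in no edge, and the following variant avoids that drawback. Call a set of vertices \emph{supported} if some edge contains it. The \emph{minimum positive codegree} $\delta^+(H)$ is the least number of edges containing a supported set of $k-1$ vertices. Throughout the paper we write
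\[
s:=k-\ell,\qquad t:=\floor{\frac{k}{s}}s,\qquad t':=\ceil{\frac{k}{s}}s .
\]
Mycroft and Z\'arate-Guer\'en~\cite{MZ} proved that, when there are no isolated vertices, the threshold value of $\delta^+(H)$ for a Hamilton $\ell$-cycle is $(1-1/t+o(1))n$, and they raised the problem of finding its exact value for large $n$. Our first result solves this problem for every $k$ and $\ell$.

\begin{theorem}\label{main}
For all $k\geq 3$ and $1\leq\ell\leq k-1$ there exists $n_0$ such that the following holds whenever $n\geq n_0$ is divisible by $k-\ell$. If $H$ is a $k$-graph on $n$ vertices with no isolated vertices and
\[
\delta^+(H)\geq
\begin{cases}
n-\floor{n/t}-k+3 & \text{if $k=2\ell+1$ and $n/(\ell+1)$ is odd,}\\
n-\floor{n/t}-k+2 & \text{otherwise,}
\end{cases}
\]
then $H$ contains a Hamilton $\ell$-cycle. For every such $k$, $\ell$ and $n$, this statement becomes false if the bound is lowered by one.
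\end{theorem}

The best previous result, due to Letzter and Ranganathan~\cite{LR}, is that $n-\floor{n/t}-k+3$ suffices for $(k,\ell)\neq(3,1)$. Section~\ref{sec:past} compares the two results in detail.

Our second result shows that, asymptotically, a much weaker hypothesis is enough. A \emph{neighbour} of a supported set $S$ is a vertex $v\notin S$ for which $S\cup\{v\}$ is supported. For $1\leq j\leq k-1$ let $\delta_j^+(H)$ be the least number of neighbours of a supported $j$-set. Then $\delta_1^+(H)\geq\dots\geq\delta_{k-1}^+(H)=\delta^+(H)$, so a positive codegree condition imposes the same bound on every term of this sequence. We find the bound which each term really needs. Set
\[
\sigma_j:=\max\left\{1-\frac jt,\ \frac{k-j}{t'}\right\}
\qquad\text{and}\qquad
h:=\begin{cases}k-1&\text{if $s$ divides $k$,}\\ \ell&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{sequence}
For all $k\geq 3$, $1\leq\ell\leq k-1$ and $\alpha>0$ there exists $n_0$ such that the following holds whenever $n\geq n_0$ is divisible by $k-\ell$. If $H$ is a $k$-graph on $n$ vertices with no isolated vertices such that
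\[
\delta_j^+(H)\geq(\sigma_j+\alpha)n\ \text{ for every $1\leq j\leq k-1$}\qquad\text{and}\qquad \delta_h^+(H)\geq\left(\tfrac12+\alpha\right)n,
\]
then $H$ contains a Hamilton $\ell$-cycle.
\end{theorem}

Up to the error term, every non-increasing sequence of lower bounds which is not covered by Theorem~\ref{sequence} admits a counterexample (see Proposition~\ref{optimal}).

\subsection{Connection to previous work}\label{sec:past}

\subsubsection{Minimum codegree conditions for Hamilton cycles}

The asymptotic minimum codegree threshold for a Hamilton $\ell$-cycle is $n/2$ if $s$ divides $k$, and $n/t'$ otherwise. The first case is due to R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS06,RRS08}. The second was proved by K\"uhn, Mycroft and Osthus~\cite{KMO}, following the special cases in~\cite{KO,KKMO,HS}. When $s$ does not divide $k$ the exact threshold for large $n$ is now known as well, by work of Han and Zhao~\cite{HZ}, Gan, Han and Xu~\cite{GHX} and Lu and Yuan~\cite{LY}.

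Degree sequences of the kind used in Theorem~\ref{sequence} were studied for perfect matchings by Keevash and Mycroft~\cite{KM}, in the language of simplicial complexes. They differ from the Chv\'atal-type sequences of Zhang~\cite{Zhang}, which compare the codegrees of different $(k-1)$-sets.

\subsubsection{Minimum positive codegree conditions}

Positive codegree was introduced by Balogh, Lemons and Palmer~\cite{BLP}. Halfpap and Magnan~\cite{HM} began its study for spanning structures, and found the asymptotic threshold for loose Hamilton cycles in $3$-graphs. The exact threshold for perfect matchings is given in~\cite{HM} for $k=3$ and in~\cite{MZmatch} in general. Illingworth, Lang, M\"uyesser, Parczyk and Sgueglia~\cite{ILMPS} conjectured that $\delta^+(H)\geq(1-1/k)n$ forces a tight Hamilton cycle. This was confirmed asymptotically in~\cite{MZ}, and for large $n$ in~\cite{LR}.

Besides proving the bound quoted above, Letzter and Ranganathan~\cite{LR} showed that it is optimal in the first case of Theorem~\ref{main}. They also state that it can be lowered by one if $t\geq\ell+2$ or $\ell=k-1$, and briefly discuss the changes this requires. For $(k,\ell)=(3,1)$ they report a forthcoming proof by Mycroft and Z\'arate-Guer\'en that $\delta^+(H)\geq n/2$ suffices.

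These statements leave open the pairs for which $s\geq2$ and $s$ divides $k+1$, apart from the first case of Theorem~\ref{main}. Such pairs include $\ell=k-2$ and $\ell=(k-1)/2$ for every odd $k$. To our knowledge the bound of Theorem~\ref{main} is new in all of these open cases. For instance, the threshold for loose cycles in $3$-graphs is $n/2-1$ when $4$ divides $n$. Our proof treats all pairs $(k,\ell)$, and uses no earlier theorem on Hamilton cycles.

\subsection{Discussion}

Mycroft and Z\'arate-Guer\'en~\cite{MZ} observed a duality between the thresholds $1-1/t$ and $1/t'$, which arise from strong independent sets and from vertex covers respectively. These numbers are $\sigma_1$ and $\sigma_{k-1}$, and Theorem~\ref{sequence} contains both asymptotic theorems. Indeed, if $\delta^+(H)\geq(1-1/t+\alpha)n$ then all of its conditions hold, because $\sigma_j\leq 1-1/t$ and $t\geq2$. If instead $\delta(H)>0$, then $\delta_j^+(H)=n-j$ for $j\leq k-2$, and only the conditions on $\delta^+_{k-1}(H)=\delta(H)$ remain. The theorem also covers $k$-graphs far below the positive codegree threshold. For example, a $3$-graph of even order with no isolated vertices has a loose Hamilton cycle if $\delta_1^+(H)\geq n/2+o(n)$ and $\delta^+(H)\geq n/4+o(n)$.

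We also prove more than Theorem~\ref{main} states. An exact bound is needed only on $\delta_1^+(H)$, while $\delta^+(H)$ may fall below the threshold by a small linear amount (see Theorem~\ref{exact}). On the other hand, our arguments need $n$ to be large, and we do not determine the threshold for small $n$.

Several ideas in the proofs come from earlier work. We use the absorbing method~\cite{RRS06}, and our path tiling rests on the weighted fractional matchings of~\cite{MZ}. We find connecting paths and absorbers by sampling a bounded set of vertices and blowing it up, an idea of Lang~\cite{Lang} which was developed in~\cite{ILMPS,LSband,LSloose,LR}. The general frameworks in~\cite{LSband,LSloose} may well give another route to Theorem~\ref{sequence}. The freedom to reorder vertices when $s$ does not divide $k$ goes back to~\cite{KMO}, and lattices of index vectors are used in~\cite{KM}. The division into extremal and non-extremal cases follows~\cite{LR}. In the extremal case we first place the vertices of a sparse set, together with a few others, and then fill all remaining positions by one random bijection followed by local repairs.

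\subsection{Notation and preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. A hierarchy $x\ll y$ means that $x$ is positive and sufficiently small in terms of $y$. We fix $k\geq3$ and $\ell\in[k-1]$, and write $k=qs+r$ with $0\leq r<s$. Thus $t=qs$ and $\ell+1\leq t\leq k\leq t'<2k$. When $n$ is given we put $m:=\floor{n/t}$. We set $\iota:=1$ if $k=2\ell+1$ and $m$ is odd, and $\iota:=0$ otherwise. The bound in Theorem~\ref{main} is then $n-m-k+2+\iota$.

Let $H$ be a $k$-graph. Its \emph{shadow graph} $G$ has vertex set $V(H)$, and its edges are the supported pairs. For a supported set $S$ with $|S|\leq k-1$, let $N(S)$ be the set of neighbours of $S$, and let $\Nb(S):=V(H)\setminus(S\cup N(S))$ be the set of \emph{non-neighbours}. We will often use the following fact without comment.

\begin{proposition}\label{mono}
If $S\subseteq T$ are supported and $|T|\leq k-1$, then $\Nb(S)\subseteq\Nb(T)$. Consequently $\delta_j^+(H)\geq\delta_{j+1}^+(H)+1$ for each $j\in[k-2]$.
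\end{proposition}

\begin{proof}
If $S\cup\{v\}$ is not supported, then $v\notin T$ and $T\cup\{v\}$ is not supported. For the second statement, apply this with $|S|=j$ and $|T|=j+1$.
\end{proof}

An \emph{$\ell$-walk} in $H$ is a sequence of vertices $v_1,\dots,v_{\ell+as}$, with $a\geq1$, such that $\{v_{is+1},\dots,v_{is+k}\}$ is an edge for each $0\leq i<a$. Its \emph{ends} are the ordered $\ell$-tuples formed by its first $\ell$ terms and by its last $\ell$ terms. The other terms form its \emph{interior}. An \emph{$\ell$-path} is an $\ell$-walk without repeated vertices. If one walk finishes with the end at which another starts, we concatenate them by identifying these ends.

We call the vertices of an abstract $\ell$-path or $\ell$-cycle \emph{positions}, and number them so that the edges are $e_i=\{is+1,\dots,is+k\}$. For $j\in[s]$, the position $is+j$ is \emph{heavy} if $j\leq r$ and \emph{light} otherwise. A light position $is+j$ lies in precisely the $q$ edges $e_{i-q+1},\dots,e_i$, and a heavy one lies in precisely the $q+1$ edges $e_{i-q},\dots,e_i$. (In a path we omit edges which do not exist.) We say that the position \emph{covers} these edges. In a long cycle, therefore, any $q$ consecutive edges are the edges covered by some $s-r\geq1$ light positions, and any $q+1$ consecutive edges are the edges covered by some $r$ heavy positions.

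The \emph{standard colouring} gives the position $is+j$ the colour $(j,i\bmod q)$ if it is light, and $(j,i\bmod (q+1))$ if it is heavy. There are $(s-r)q+r(q+1)=k$ colours, and every edge contains each colour once. List the light colours first, and set
\[
p_i:=\begin{cases}1/t&\text{if }1\leq i\leq (s-r)q,\\ 1/t'&\text{if }(s-r)q<i\leq k,\end{cases}
\qquad\qquad \pi_j:=p_1+\dots+p_j .
\]
Then $\pi_k=1$, and in an $\ell$-path on $K$ vertices the $i$th colour appears at most $p_iK+2$ times. For $j\in[k-1]$ we have $\pi_j\leq j/t$ and $1-\pi_j\geq(k-j)/t'$, with equality in at least one of the two. Hence
\begin{equation}\label{sigma}
\sigma_j=1-\pi_j .
\end{equation}

\begin{proposition}\label{space}
Let $C$ be an $\ell$-cycle on $n$ vertices, and suppose that each edge of $C$ has at most $j$ vertices in a set $A\subseteq V(C)$. Then $|A|\leq jn/t$ and $n-|A|\geq(k-j)n/t'$.
\end{proposition}

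\begin{proof}
The cycle has $n/s$ edges, and each vertex lies in at least $t/s$ and at most $t'/s$ of them. Count the incidences of edges with $A$ and with its complement.
\end{proof}

We need three standard probabilistic facts. The second follows from Azuma's inequality (see~\cite{McD}). The third underlies a theorem of Erd\H{o}s~\cite{Erdos}, and follows by applying Jensen's inequality to each coordinate in turn.

\begin{theorem}[{\cite[Corollary 2.3]{JLR}}]\label{chernoff}
Every binomial random variable $X$ satisfies $\mathbb P(|X-\mathbb EX|\geq\mathbb EX/2)\leq2\exp(-\mathbb EX/12)$.
\end{theorem}

\begin{theorem}\label{azuma}
Let $X$ be a function of a uniformly random bijection between two sets of size $b$. If exchanging two images changes $X$ by at most $C$, then $\mathbb P(|X-\mathbb EX|\geq\lambda)\leq2\exp(-\lambda^2/(2C^2b))$ for all $\lambda>0$.
\end{theorem}

\begin{lemma}\label{box}
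Let $\mathcal U\subseteq X_1\times\dots\times X_L$ have density $p$. Choose $v_{i,j}\in X_i$ uniformly and independently for $i\in[L]$ and $j\in[M]$. With probability at least $p^{M^L}$, every transversal $(v_{1,j_1},\dots,v_{L,j_L})$ lies in $\mathcal U$.
\end{lemma}

\subsection{Optimality of Theorems~\ref{main} and~\ref{sequence}}

Let $n$ be large and divisible by $s$. Each construction below has vertex set $A\cup B$ of size $n$, where $A$ and $B$ are disjoint, and has no isolated vertices. The first is the usual space barrier, which appears for $j=1$ in~\cite{HM,MZ}. The second is due to Letzter and Ranganathan~\cite{LR}.

\begin{constr}\label{cspace}
Fix $j\in[k-1]$ and let $|B|=\ceil{\sigma_jn}-1$. The edges are the $k$-sets with at most $j$ vertices in $A$.
\end{constr}

\begin{constr}\label{cpairs}
Suppose that $\iota=1$. Let $|A|=m+1$, and split $A$ into pairs. The edges are the $k$-sets whose intersection with $A$ is contained in one of these pairs.
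\end{constr}

Construction~\ref{cspace} has no Hamilton $\ell$-cycle, by Proposition~\ref{space}. For $j=1$ its minimum positive codegree is $|B|-(k-2)=n-m-k+1$.

Construction~\ref{cpairs} has minimum positive codegree $|B|-(k-3)=n-m-k+2$. A Hamilton $\ell$-cycle in it would have $m$ edges, each with just one vertex that lies in no other edge. Every pair would therefore meet at least two edges of the cycle. No edge meets two pairs, so the cycle would need $m+1$ edges, a contradiction. This proves the last sentence of Theorem~\ref{main}.

\begin{proposition}\label{optimal}
Let $1\geq d_1\geq\dots\geq d_{k-1}\geq0$, and suppose that $d_j\leq\sigma_j$ for some $j$, or that $d_h\leq1/2$. For every large $n$ divisible by $s$ there is a $k$-graph $H$ on $n$ vertices, with no isolated vertices and no Hamilton $\ell$-cycle, such that $\delta_i^+(H)\geq d_in-k$ for every $i\in[k-1]$.
\end{proposition}

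\begin{proof}
If $d_j\leq\sigma_j$, take Construction~\ref{cspace}. It has $\delta_i^+=n-i$ for $i<j$ and $\delta_i^+\geq\sigma_jn-k$ for $i\geq j$. If $d_h\leq1/2$, it suffices to give an example with $\delta_i^+=n-i$ for $i<h$ and $\delta_i^+\geq n/2-k$ for $i\geq h$.

When $s$ divides $k$ we use the well-known parity construction. Put $g:=\gcd(q,n/s)$, and choose $|A|\in\{\floor{n/2},\floor{n/2}+1\}$ with $|A|\not\equiv n/(sg)\pmod 2$. The edges are the $k$-sets with an odd number of vertices in $A$, so the degrees are as required. Given a Hamilton $\ell$-cycle, let $x_i$ be the parity of the number of vertices of $A$ in positions $is+1,\dots,is+s$. Any $q$ consecutive terms $x_i$ have odd sum. So $x_{i+q}=x_i$, the cyclic sequence has period $g$, and any $g$ consecutive terms have odd sum. This gives $|A|\equiv n/(sg)\pmod2$, a contradiction.

When $s$ does not divide $k$, let $|A|=\floor{n/2}$, $a:=\floor{(\ell-1)/2}$ and $b:=\ell-1-a$. Take as edges the $k$-sets with at most $a$ vertices in $A$, and the $k$-sets with at most $b$ vertices in $B$. All sets of size at most $\ell$ are supported, and the non-neighbours of any supported set lie within $A$ or within $B$. So the degrees are as required. Edges of different kinds share at most $\ell-1$ vertices, so an $\ell$-cycle uses only one kind. If it is Hamilton, Proposition~\ref{space} gives $\min\{|A|,|B|\}\leq\ell n/(2t)$. This is false, as $t\geq\ell+1$.
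\end{proof}

\section{Proof of Theorem~\ref{sequence}}\label{sec:nonext}

If $s$ divides $k$, then $t=t'=k$, $h=k-1$ and $\iota=0$, so our hypotheses are the same as for tight cycles. Moreover, a tight Hamilton cycle contains a Hamilton $\ell$-cycle when $s$ divides $n$. \emph{For the rest of the paper we may therefore assume that $s=1$ or that $s$ does not divide $k$.} In both cases $h=\ell$.

We prove a statement which will also serve for Theorem~\ref{main}. Let $H$ be a $k$-graph on $n$ vertices, where $s$ divides $n$, and let $G$ be its shadow graph. We call $H$ \emph{$\mu$-nonextremal} if it has no isolated vertices and
\begin{enumerate}[label=(N\arabic*), noitemsep]
\item $\delta_1^+(H)\geq\sigma_1n$, and $\delta_j^+(H)\geq(\sigma_j+\mu)n$ for $2\leq j\leq k-1$;
\item every set of $m$ vertices spans at least $\mu n^2$ edges of $G$;
\item either $\delta_\ell^+(H)\geq(1/2+\mu)n$, or $(k,\ell)=(3,1)$ and every partition of $V(H)$ into two equal parts is crossed by at least $\mu n^2$ edges of $G$.
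\end{enumerate}

\begin{theorem}\label{nonext}
Suppose that $1/n\ll\mu\ll1/k$. Every $\mu$-nonextremal $k$-graph on $n$ vertices contains a Hamilton $\ell$-cycle.
\end{theorem}

The proof combines a connecting lemma, an absorbing lemma and a path tiling lemma. The first two are derived from a statement about walks, in which vertices may be repeated. Call a $k$-graph $F$ without isolated vertices \emph{linked} if any two supported sets of size at most $\ell$ have a common neighbour, or if $(k,\ell)=(3,1)$ and the shadow graph of $F$ is connected. In either case the shadow graph is connected. For an $\ell$-walk $W$ in $F$, let $\chi(W)\in\mathbb Z^{V(F)}$ record how often each vertex occurs in $W$. We write $\one_v$ for the unit vector of a vertex $v$.

\begin{lemma}\label{walks}
Let $F$ be a linked $k$-graph.
\begin{enumerate}[label=(\alph*), noitemsep]
\item For any supported ordered $\ell$-tuples $x$ and $y$ there is an $\ell$-walk in $F$ from $x$ to $y$.
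\item For any $z\in\mathbb Z^{V(F)}$ whose coordinate sum is divisible by $s$, there are $\ell$-walks $W$ and $W'$ in $F$ with the same ends such that $\chi(W')-\chi(W)=z$.
\end{enumerate}
\end{lemma}

\begin{proof}
View an $\ell$-walk as a sequence of ordered edges, in which each \emph{step} leads to an ordered edge beginning with the last $\ell$ entries of the previous one. The rotation $R(v_1,\dots,v_k):=(v_{s+1},\dots,v_k,v_1,\dots,v_s)$ is a step, and $R^k$ is the identity. For $0\leq i<k$ let $J_i:=\{is+1,\dots,is+s\}$, taken modulo $k$. If two ordered edges $e$ and $f$ agree outside the coordinates $J_i$, then
\[
e,\ Re,\ \dots,\ R^ie,\ R^{i+1}f,\ \dots,\ R^kf=f
\]
is a walk with $k$ steps. Let $\sim$ be the equivalence relation generated by all such pairs $e,f$. Whenever $e\sim f$, there is a walk from $e$ to $f$ whose number of steps is a positive multiple of $k$.

We first show that all orderings of one edge $e$ are equivalent. Suppose that $s$ does not divide $k$, and put $g:=\gcd(s,k)\leq s/2$. The intervals $J_i$ have length $s$ and begin immediately after every multiple of $g$. So any two consecutive coordinates lie in a common $J_i$ and can be exchanged. Suppose instead that $s=1$, so each $J_i$ is a single coordinate. To exchange $a,b\in e$, take a common neighbour $c$ of $e\setminus\{a\}$ and $e\setminus\{b\}$, and note that $c\notin e$. Replace $a$ by $c$, then $b$ by $a$, and then $c$ by $b$.

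It follows that edges sharing at least $\ell$ vertices are equivalent, since they can be ordered to agree outside $J_0$. We claim that all edges are equivalent. If $\ell=1$, this holds because the shadow graph is connected. Otherwise we show, by downward induction on $j$, that edges $e\neq f$ with a common $j$-set $T$ are equivalent. For $j<\ell$, choose $u\in e\setminus T$ and $w\in f\setminus T$, and let $v$ be a common neighbour of $T\cup\{u\}$ and $T\cup\{w\}$. Choose edges $e'\supseteq T\cup\{u,v\}$ and $f'\supseteq T\cup\{w,v\}$. By induction $e\sim e'\sim f'\sim f$. The case $j=0$ is the claim, and (a) follows.

For (b), let $\Lambda$ be the set of vectors $\chi(W')-\chi(W)$, where $W$ and $W'$ have the same ends. Given two such pairs $(W_1,W_1')$ and $(W_2,W_2')$, use (a) to find a walk $Q$ from the last end of $W_1$ to the first end of $W_2$. Comparing $W_1QW_2$ with $W_1'QW_2'$ shows that $\Lambda$ is closed under addition, so $\Lambda$ is a group. Since $Re\sim e$, there is a walk from $e$ to itself with $ak+1$ steps for some $a\geq1$. Repeated rotation gives one with $ak$ steps. So $\Lambda$ contains a vector with coordinate sum $s$, and it remains to show that $\one_w-\one_u\in\Lambda$ for all vertices $u$ and $w$.

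Suppose that $s=1$. If $u,w\in N(S)$ for an ordered $(k-1)$-set $S$, then the walks $SuS$ and $SwS$ show that $\one_w-\one_u\in\Lambda$. This suffices, because every vertex lies in such a neighbourhood and any two such neighbourhoods meet.

Suppose that $s$ does not divide $k$. As the shadow graph is connected, we may assume that $u$ and $w$ lie in a common edge $e$. Form a long walk from the standard colouring by identifying the colours with the vertices of $e$, so that $u$ is the light colour $(s,0)$ and $w$ is the heavy colour $(1,0)$. Take a multiple $i$ of $q(q+1)$ far from both ends. Some $q+1$ occurrences of $u$ together cover precisely the edges $e_{i+1},\dots,e_{i+q(q+1)}$, and so do some $q$ occurrences of $w$. Exchanging $u$ and $w$ in these positions gives a walk with the same ends, and changes $\chi$ by $\one_w-\one_u$.
\end{proof}

To apply Lemma~\ref{walks} we find many small linked subgraphs of $H$. Given $X\subseteq V(H)$, call a tuple $U$ of distinct vertices of $V(H)\setminus X$ \emph{$X$-good} if $H[U]$ is linked and every supported set $S\subseteq X\cup U$ with $|S|\leq k-1$ has a neighbour in $U$. The latter condition lets us extend any such $S$ to an edge using vertices of $U$. In particular, it implies that a subset of $U$ which is supported in $H$ is also supported in $H[U]$.

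\begin{lemma}\label{sample}
Suppose that $1/n\ll1/L\ll\mu\ll1/k$, and let $H$ be a $\mu$-nonextremal $k$-graph on $n$ vertices. For each $X\subseteq V(H)$ with $|X|\leq2k$ there are at least $n^L/2$ $X$-good $L$-tuples.
\end{lemma}

\begin{proof}
Choose the $L$ entries of $U$ uniformly and independently. With probability $1-o(1)$ they are distinct and lie outside $X$. Every supported set of size at most $k-1$ has at least $\mu n$ neighbours. In the first case of (N3), any two supported sets of size at most $\ell$ also have at least $\mu n$ common neighbours. Once the entries forming one or two such sets are revealed, the other entries all miss the relevant neighbourhood with probability at most $(1-\mu)^{L-2k}$. The number of choices for the sets is polynomial in $L$, so a union bound proves the lemma in this case.

In the second case of (N3) we must ensure instead that $G[U]$ is connected. We claim that for any vertices $u,v$ there are at least $\mu n^2/4$ ordered pairs $(x,y)$ for which $G[\{u,v,x,y\}]$ contains a path from $u$ to $v$. This is clear if $|N(u)\cap N(v)|\geq\mu n/4$. Otherwise, recall that $G$ has minimum degree at least $n/2$, and choose $Y\subseteq N(u)$ of size $n/2$. All but at most $\mu n/4$ vertices outside $Y$ lie in $N(v)$, so (N3) gives at least $\mu n^2/2$ edges from $Y$ to $N(v)$. This proves the claim. By splitting the other entries into pairs, we see that two given entries lie in different components of $G[U]$ with probability at most $(1-\mu/4)^{L/2-2}$. Another union bound completes the proof.
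\end{proof}

Our first component provides both connecting paths and absorbers. An ordered tuple of vertices \emph{absorbs} an $s$-set $T$ if it forms an $\ell$-path $P$ disjoint from $T$, and some $\ell$-path with the same ends as $P$ has vertex set $V(P)\cup T$.

\begin{lemma}\label{connect}
Suppose that $\mu\ll1/k$. There exist $M\geq2k$ and $c>0$ such that, for large $n$, every $\mu$-nonextremal $k$-graph $H$ on $n$ vertices has the following properties.
\begin{enumerate}[label=(\alph*), noitemsep]
\item For any disjoint supported ordered $\ell$-tuples $x,y$ and any set $Z$ of at most $cn$ vertices, there is an $\ell$-path from $x$ to $y$, with at most $M$ vertices, whose interior avoids $Z$.
\item Every $s$-set $T\subseteq V(H)$ is absorbed by at least $cn^M$ ordered $M$-tuples.
\end{enumerate}
\end{lemma}

The plan is to find suitable walks within a good tuple, and then to remove repetitions by blowing the tuple up.

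\begin{proof}
Fix $L$ as in Lemma~\ref{sample}. Let $X:=x\cup y$ for (a) and $X:=T$ for (b), and consider an $X$-good $L$-tuple $U$.

For (a), extend $x$ forwards one edge at a time, using vertices of $U$, until the last $\ell$ vertices lie in $U$. Extend $y$ backwards in the same way, and join the two new ends using Lemma~\ref{walks}(a) in $H[U]$. We obtain a walk from $x$ to $y$ whose interior lies in $U$.

For (b), choose for each $v\in T$ a set $S_v\subseteq U$ and a vertex $w_v\in U$ such that $S_v\cup\{v\}$ and $S_v\cup\{w_v\}$ are edges. Take a long walk within the edge $S_v\cup\{w_v\}$, and replace one interior occurrence of $w_v$ by $v$. This gives two walks with the same ends and with difference $\one_v-\one_{w_v}$. Lemma~\ref{walks}(b) gives a further pair in $H[U]$ with difference $\sum_{v\in T}\one_{w_v}$. Join all these pairs using Lemma~\ref{walks}(a). We obtain a walk $W$ in $H[U]$ and a walk $W'$ in $H[X\cup U]$, with the same ends, such that $\chi(W')=\chi(W)+\sum_{v\in T}\one_v$.

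Label the entries of $U$ by $1,\dots,L$, and call the labelled $k$-graph $H[X\cup U]$ the \emph{type} of $U$. The number of possible types is bounded in terms of $k$ and $L$. Fix the walks above once for each type. Then they have at most $M$ terms, for some $M\geq2k$ depending only on $k$, $\ell$ and $L$, and we may take $M\equiv\ell\pmod s$. In (b), append the same rotation steps to $W$ and $W'$ so that $W$ has exactly $M$ terms.

By Lemma~\ref{sample}, a positive proportion of all $L$-tuples are $X$-good and of one type. By Lemma~\ref{box}, there are at least $c'n^{LM}$ arrays $(v_{i,j})_{i\in[L],j\in[M]}$ of distinct vertices whose transversals are all $X$-good and of this type. Here $c'>0$ depends only on $k$, $\ell$ and $L$. Given such an array, replace the occurrences of each label $i$ in one of our walks by distinct vertices $v_{i,j}$. The result is an $\ell$-path in $H$, because the vertices of each edge which are not in $X$ lie in a common transversal.

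Set $c:=c'/(2LM)$. At most $LM|Z|n^{LM-1}<c'n^{LM}$ arrays meet $Z$, so (a) holds. For (b), replace the $j$th occurrence of $i$ in $W$ by $v_{i,j}$. Each label occurs equally often in $W$ and $W'$, and $M\geq2\ell$. So we can make $W'$ into a path which has the same ends and uses the same vertices together with $T$. Thus each array yields an $M$-tuple absorbing $T$, and each $M$-tuple arises from at most $n^{LM-M}$ arrays.
\end{proof}

The second component is an absorbing path, which we obtain by the usual random selection.

\begin{lemma}\label{absorb}
Let $H$, $M$ and $c$ be as in Lemma~\ref{connect}, and suppose that $1/n\ll\beta\ll c,1/M$. There is an $\ell$-path $P_0$ in $H$, with at most $4M\beta n$ vertices, which has the following property. If $S\subseteq V(H)\setminus V(P_0)$, $|S|\leq c\beta n/4$ and $s$ divides $|S|$, then some $\ell$-path with the same ends as $P_0$ has vertex set $V(P_0)\cup S$.
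\end{lemma}

\begin{proof}
Choose $\ceil{\beta n}$ tuples from $V(H)^M$ uniformly and independently. The expected number of intersecting pairs is at most $M^2\beta^2n$. By Markov's inequality and Theorem~\ref{chernoff}, there is an outcome in which at most $2M^2\beta^2n$ pairs intersect and every $s$-set is absorbed by at least $c\beta n/2$ of the tuples. Discard each tuple which meets another or is not an $\ell$-path. Every $s$-set is still absorbed by at least $c\beta n/4$ tuples. Join the remaining tuples into one path $P_0$ by repeated use of Lemma~\ref{connect}(a). This uses at most $4M\beta n\leq cn$ vertices in total. Given $S$, split it into $s$-sets and absorb these using distinct tuples.
\end{proof}

The third component is proved in Section~\ref{sec:tiling}.

\begin{lemma}\label{tiling}
Suppose that $1/n\ll1/K\ll\xi\ll\eta\ll\mu\ll1/k$. Let $H$ be a $\mu$-nonextremal $k$-graph on $n$ vertices, and let $Z$ be a set of at most $\eta n$ vertices. Then $H-Z$ contains vertex-disjoint $\ell$-paths, each with at least $K$ vertices, which cover all but at most $4k\xi n$ vertices of $H-Z$.
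\end{lemma}

We now put the components together. After setting aside an absorbing path and a random reservoir, we tile almost everything else, join the paths through the reservoir, and absorb what is left.

\begin{proof}[Proof of Theorem~\ref{nonext}]
Take $M$ and $c$ from Lemma~\ref{connect}, choose $\eta\ll\mu$, and let
\[
1/n\ll1/K\ll\xi,\gamma\ll\beta\ll\eta,c,1/M .
\]
Let $P_0$ be given by Lemma~\ref{absorb}. For any disjoint supported $\ell$-tuples $x$ and $y$, Lemma~\ref{connect}(a) gives at least $cn/(3M)$ paths from $x$ to $y$, each with at most $M$ vertices, whose interiors are pairwise disjoint and avoid $P_0$. Include each vertex outside $P_0$ in a set $Y$ independently with probability $\gamma$. By Theorem~\ref{chernoff} we can fix $Y$ so that $|Y|\leq2\gamma n$ and, for all $x$ and $y$, at least $\gamma^Mcn/(6M)$ of these interiors lie in $Y$.

Apply Lemma~\ref{tiling} with $Z=V(P_0)\cup Y$ to obtain paths $P_1,\dots,P_g$, where $1\leq g\leq n/K$. Join $P_0,\dots,P_g$ cyclically by greedily choosing connecting paths with disjoint interiors in $Y$. This is possible because the connections use at most $M(n/K+1)<\gamma^Mcn/(6M)$ vertices. The resulting $\ell$-cycle misses at most $2\gamma n+4k\xi n\leq c\beta n/4$ vertices. Their number is divisible by $s$, so we can absorb them into $P_0$.
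\end{proof}

\begin{proof}[Proof of Theorem~\ref{sequence}]
Choose $\mu\ll\alpha,1/k$. Conditions (N1) and (N3) hold by assumption. Each vertex has at most $n/t-\alpha n$ non-neighbours, so any $m$ vertices span at least $m(\alpha n-2)/2\geq\mu n^2$ edges of $G$. Hence (N2) holds, and Theorem~\ref{nonext} applies.
\end{proof}

\section{Path tiling}\label{sec:tiling}

In this section we prove Lemma~\ref{tiling}. As in~\cite{MZ}, we look for a fractional matching in which an ordered edge places unequal loads on its vertices. Our loads are $p_1,\dots,p_k$, the proportions in the standard colouring. By linear programming duality, the task is to find edges of small weight for any given weighting of the vertices. The identity~\eqref{sigma} is just what is needed to choose such edges greedily. At the second vertex, where (N1) has no room to spare, we also use (N2).

\begin{lemma}\label{weights}
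Let $H$, $Z$ and the constants be as in Lemma~\ref{tiling}, and put $V':=V(H)\setminus Z$. If $y\colon V'\to[0,1]$ has average value $\bar y$, then at least $\xi^kn^k$ ordered edges $(v_1,\dots,v_k)$ of $H[V']$ satisfy $\sum_{i}p_iy(v_i)\leq\bar y+\xi$.
\end{lemma}

\begin{proof}
List $V'$ as $u_1,\dots,u_{n'}$ so that $y$ is non-decreasing. For $x\in(0,1]$ put $U_x:=\{u_1,\dots,u_{\ceil{xn'}}\}$ and $Y(x):=y(u_{\ceil{xn'}})$. Then $|U_x|\geq(x-\eta)n$, we have $y\leq Y(x)$ on $U_x$, and $\int_0^1Y=\bar y$. Set $\nu:=\mu/4$. By (N1), (N2) and~\eqref{sigma},
\begin{enumerate}[label=(\roman*), noitemsep]
\item every vertex has at least $\eta n$ neighbours in $U_{p_1+2\eta}$;
\item $U_{p_1-\nu}$ has at least $m-2\nu n$ vertices, and so spans at least $\mu n^2/2$ edges of $G$;
\item for $2\leq j\leq k-1$, every supported $j$-set has at least $\mu n/2$ neighbours in $U_{\pi_j}$.
\end{enumerate}
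Let $a_1:=Y(\xi)$, $a_2:=Y(p_1-\nu)$ and $a_3:=Y(p_1+2\eta)$, so that $a_1\leq a_2\leq a_3$. Since $Y$ is non-decreasing,
\[
Q:=(p_1-\nu)a_1+(\nu+2\eta)a_2+(p_2-2\eta)a_3\leq\xi+\int_0^{\pi_2}Y .
\]
We also have
\begin{align*}
Q-(p_1a_1+p_2a_3)&=\nu(a_2-a_1)-2\eta(a_3-a_2),\\
Q-(p_1+p_2)a_2&=(p_2-2\eta)(a_3-a_2)-(p_1-\nu)(a_2-a_1).
\end{align*}
If the first of these is negative, then the second is at least $(p_2-2\eta-2\eta/\nu)(a_3-a_2)\geq0$. So one of them is non-negative. If it is the first, choose $v_1\in U_\xi$ and then $v_2$ by (i). If it is the second, choose $v_1$ and $v_2$ by (ii). Either way we obtain at least $\xi^2n^2$ supported ordered pairs with $p_1y(v_1)+p_2y(v_2)\leq Q$.

Extend each pair to an ordered edge by choosing $v_{j+1}\in U_{\pi_j}$ for $j=2,\dots,k-1$, using (iii). Then $p_{j+1}y(v_{j+1})\leq\int_{\pi_j}^{\pi_{j+1}}Y$ for each such $j$, and summing gives the required inequality. The number of ordered edges obtained is at least $\xi^2n^2(\mu n/2)^{k-2}\geq\xi^kn^k$.
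\end{proof}

We pass from fractional matchings to paths using weak regularity. The \emph{density} of disjoint vertex sets $X_1,\dots,X_k$ is the proportion of their transversals which are edges. The sets form an \emph{$\eps$-regular} tuple if replacing each $X_i$ by any subset of size at least $\eps|X_i|$ changes the density by at most $\eps$.

\begin{theorem}[Weak regularity lemma, see~\cite{Chung}]\label{regularity}
For all $k$ and $\eps>0$ there is $T_0$ such that every sufficiently large $k$-graph, on $n$ vertices say, has a vertex partition $V_0,V_1,\dots,V_T$ with the following properties: $1/\eps\leq T\leq T_0$, $|V_0|\leq\eps n$, $|V_1|=\dots=|V_T|$, and all but at most $\eps T^k$ of the $k$-sets of clusters from $V_1,\dots,V_T$ are $\eps$-regular.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{tiling}]
Choose $\eps$ with $1/n\ll\eps\ll\xi$, and apply Theorem~\ref{regularity} to $H-Z$. Let $z$ be the common size of $V_1,\dots,V_T$. Call an ordered tuple $e=(i_1,\dots,i_k)$ of distinct indices \emph{usable} if the corresponding clusters form an $\eps$-regular tuple of density at least $2\eps$. At most $5\eps k!n^k<\xi^kn^k$ ordered edges of $H-Z$ do not lie across a usable tuple.

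Assign weights $w(e)\geq0$ to the usable tuples so as to maximise $\sum_ew(e)$, subject to
\begin{equation}\label{load}
\sum_{j\in[k]}\ \sum_{e\,:\,i_j=i}p_jw(e)\leq1\qquad\text{for each }i\in[T].
\end{equation}
By duality there are $y_1,\dots,y_T\geq0$ such that $\sum_iy_i=\sum_ew(e)$ and $\sum_jp_jy_{i_j}\geq1$ for every usable tuple. Since $p_j\geq1/t'$ for all $j$, optimality gives $y_i\leq t'$ for all $i$. Apply Lemma~\ref{weights} to the function which equals $y_i/t'$ on $V_i$ and $0$ on $V_0$. One of the resulting edges lies across a usable tuple, so
\[
\frac1{t'}\leq\frac{1}{t'T}\sum_iy_i+\xi .
\]
Hence $\sum_ew(e)\geq(1-2k\xi)T$.

Let $P$ be an $\ell$-path on $K'$ vertices, where $K\leq K'\leq K+k$. In the standard colouring its $j$th colour class has at most $(1+\xi)p_jK'$ vertices. For each usable $e$ we greedily choose $\floor{(1-2\xi)w(e)z/K'}$ copies of $P$ with $j$th class in $V_{i_j}$, keeping all the copies vertex-disjoint. By~\eqref{load}, at least $\xi z$ vertices of each cluster are unused at every stage. The unused parts of the clusters of $e$ therefore have density at least $\eps$. By Lemma~\ref{box} they contain a complete $k$-partite $k$-graph with classes of size $K'$, and hence the next copy of $P$.

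The copies cover at least $(1-2\xi)(1-2k\xi)Tz-T^kK'$ vertices. So at most $4k\xi n$ vertices of $H-Z$ remain uncovered.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:exact}

By Proposition~\ref{mono} we have $\delta_1^+(H)\geq\delta^+(H)+k-2$. It therefore suffices to prove the following stronger result.

\begin{theorem}\label{exact}
Suppose that $1/n\ll\mu\ll1/k$ and that $s$ divides $n$. If $H$ is a $k$-graph on $n$ vertices with no isolated vertices such that
\[
\delta_1^+(H)\geq n-m+\iota\qquad\text{and}\qquad\delta^+(H)\geq\left(1-\frac1t-\mu\right)n,
\]
then $H$ contains a Hamilton $\ell$-cycle.
\end{theorem}

Theorem~\ref{nonext} leaves two cases, according to whether (N2) or (N3) fails. In both we will find vertices $a$ which have almost as many non-neighbours as the hypotheses allow. A supported set containing $a$ inherits these non-neighbours, and so has very few others. Once every edge of the intended cycle contains such a vertex, the next lemma completes the embedding.

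In what follows, $\phi$ is an injective map from some of the positions of an $\ell$-path or $\ell$-cycle $F$ to $V(H)$. The other positions are \emph{free}. The \emph{trace} $\phi(f)$ of an edge $f$ of $F$ is the set of vertices placed in its positions. Note that each position lies in at most $k$ edges.

\begin{lemma}\label{complete}
Suppose that $1/n\ll\gamma\ll1/k$. Let $H$ be a $k$-graph on $n$ vertices, and let $F$ and $\phi$ be as above. Let $Q$ be the set of free positions, and let $B$ be a set of unused vertices with $|B|=|Q|\geq n/5$. Suppose that
\begin{enumerate}[label=(\alph*), noitemsep]
\item every trace is supported;
\item for each edge $f$ meeting $Q$, every supported set $S\supseteq\phi(f)$ with $|S|\leq k-1$ has at most $\gamma n$ non-neighbours in $B$;
\item for each $v\in B$ there are at least $|Q|/2$ positions $p\in Q$ such that $\phi(f)\cup\{v\}$ is supported for all edges $f\ni p$.
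\end{enumerate}
Then $\phi$ extends to an embedding of $F$ in $H$ which maps $Q$ onto $B$.
\end{lemma}

\begin{proof}
Extend $\phi$ to a map $\psi$ by a uniformly random bijection from $Q$ to $B$. Call an edge $f$ of $F$ \emph{bad} if $\psi(f)\notin E(H)$. Revealing the free positions of $f$ one at a time, we see from (a) and (b) that $f$ is bad with probability at most $k\gamma n/(|Q|-k)\leq6k\gamma$. So with probability at least $1/2$ there are at most $12k\gamma n$ bad edges.

Say that $p\in Q$ \emph{suits} $v\in B$ if $\psi(f\setminus\{p\})\cup\{v\}\in E(H)$ for every edge $f\ni p$. Let $p$ be as in (c). For each $f\ni p$, start with $\phi(f)\cup\{v\}$ and reveal the other free positions of $f$ one at a time. Each receives $v$, or a non-neighbour of the current set, with probability at most $6\gamma$. So $p$ suits $v$ with probability at least $1-6k^2\gamma$, and the expected number of positions suiting $v$ is at least $2|Q|/5$. Exchanging two images changes this number by at most $2k^2$. By Theorem~\ref{azuma} and a union bound, we can fix $\psi$ so that there are at most $12k\gamma n$ bad edges and every $v\in B$ is suited by at least $|Q|/3$ positions.

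Empty all positions of $Q$ which lie in bad edges. There are at most $12k^2\gamma n$ of these, and afterwards every trace is supported. We refill them one at a time, keeping all traces supported and altering one further position at each step. Thus at most $24k^2\gamma n$ positions are ever emptied or altered.

Take an empty position $p$ and a currently unused vertex $v\in B$. Choose a position $p'$ which suits $v$ (under the original map $\psi$) such that
\begin{enumerate}[label=(\roman*), noitemsep]
\item no edge containing $p'$ contains a position which has been emptied or altered, and
\item $\psi(p')$ is not a non-neighbour of the current trace of any edge containing $p$.
\end{enumerate}
These conditions exclude at most $24k^4\gamma n+k\gamma n<|Q|/3$ positions, so $p'$ exists. Move $\psi(p')$ to $p$, and place $v$ at $p'$. By (i) no edge contains both positions. The edges through $p'$ are mapped to edges of $H$ because $p'$ suits $v$, and the traces of the edges through $p$ remain supported by (ii). When no empty position remains we have the required embedding.
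\end{proof}

For the next two lemmas, fix constants $1/n\ll\mu\ll\rho\ll\gamma\ll1/k$ and let $H$ satisfy the hypotheses of Theorem~\ref{exact}. Then every vertex has at most $m-1-\iota$ non-neighbours, and every supported set of size at most $k-1$ has at most $m+2\mu n$ non-neighbours.

We first treat the case in which (N2) fails. Here we find a sparse set $A$ of about $n/t$ vertices. We divide the edges of the cycle into short runs, most of which are covered by a single vertex of $A$. If $A$ is too small we lengthen some runs, and if $A$ is too large we shorten some using edges of $G[A]$.

\begin{lemma}\label{sparse}
If some set $A_0$ of $m$ vertices spans fewer than $\mu n^2$ edges of $G$, then $H$ contains a Hamilton $\ell$-cycle.
\end{lemma}

\begin{proof}
A vertex of $A_0$ with $d$ neighbours in $A_0$ has at most $d$ non-neighbours outside $A_0$. So at most $2\mu n^2$ pairs between $A_0$ and its complement are non-edges of $G$. Let $W_0$ consist of the vertices in $A_0$ with more than $\gamma n$ neighbours in $A_0$, and the vertices outside $A_0$ with more than $\gamma n$ non-neighbours in $A_0$. Then $|W_0|\leq4\mu n/\gamma\leq\rho n$. Define
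\[
A:=\{v:|N(v)\cap A_0|\leq\gamma n\},\qquad B:=V(H)\setminus A,\qquad W:=W_0\cap B .
\]
The symmetric difference of $A$ and $A_0$ lies in $W_0$, and we obtain the following properties.
\begin{enumerate}[label=(E\arabic*), noitemsep]
\item $G[A]$ has maximum degree at most $2\gamma n$ and minimum degree at least $|A|-m+\iota$.
\item Each vertex of $B$ has at least $\gamma n/2$ neighbours in $A$, and each vertex of $B\setminus W$ has at most $2\gamma n$ non-neighbours in $A$.
\item Each supported set of size at most $k-1$ which meets $A$ has at most $2\gamma n$ non-neighbours in~$B$.
\end{enumerate}
For (E3), note that a vertex of $A$ has at least $m-1-\gamma n-2\rho n$ non-neighbours in $A$, and apply Proposition~\ref{mono}.

Put $\Delta:=n/s-q|A|$. Since $qm\leq n/s<q(m+1)$, we have $|\Delta|\leq2k\rho n$. A \emph{cherry} is a path with two edges in $G$.

\begin{claim}\label{surplus}
Suppose that $\Delta<0$. If $k\neq2\ell+1$, then $G[A]$ contains $|\Delta|$ vertex-disjoint edges. If $k=2\ell+1$, then $G[A]$ contains $|\Delta|$ vertex-disjoint cherries.
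\end{claim}

To prove the claim, put $a:=|A|-m$, so that $a\geq1$ and $|\Delta|\leq qa$. If $G[A]$ has no matching of size $qa$, then fewer than $2qa$ vertices meet all its edges. By (E1) this gives $a|A|/2\leq e(G[A])\leq4qa\gamma n$, which is false. So the first statement holds.

Now let $k=2\ell+1$, so that $q=1$ and $|\Delta|=a$. Suppose that a maximal family of disjoint cherries in $G[A]$ has at most $a-1$ members. Deleting their vertices leaves a graph of maximum degree at most one. By (E1),
\[
(a+\iota)|A|\leq2e(G[A])\leq|A|+12(a-1)\gamma n .
\]
This forces $a=1$ and $\iota=0$. So the family is empty, and every vertex of $G[A]$ has degree exactly one. Thus $|A|=m+1$ is even, which means that $\iota=1$. This contradiction proves Claim~\ref{surplus}.
\medskip

Let $C$ be an abstract $\ell$-cycle on $n$ positions. We divide its $n/s$ edges into runs of consecutive edges, of the four kinds below. In each run we place vertices in positions which cover only edges of that run.
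\begin{itemize}
\item A \emph{plain} run has $q$ edges. One vertex of $A$ is placed in a light position covering them all.
\item A \emph{long} run has $q+1$ edges and one vertex of $A$. If $r>0$, this vertex is placed in a heavy position covering the whole run. If $r=0$, so that $s=1$, it covers the first $q$ edges, and we call the last edge \emph{bare}.
\item If $k\neq2\ell+1$, a \emph{short} run has $2q-1$ edges. The two ends of an edge of $G[A]$ are placed in distinct light positions, covering the first $q$ and the last $q$ edges. Such positions exist because $q\geq2$ or $s-r\geq2$. If $k=2\ell+1$, a short run has two edges and receives a cherry of $G[A]$. The centre is placed in a heavy position covering both edges, and the leaves in the two light positions.
\item A \emph{special} run has $2q$ edges, and receives a vertex $w\in W$ and two of its neighbours in $A$. The neighbours are placed in light positions covering the first $q$ and the last $q$ edges. If $r>0$, then $w$ is placed in a heavy position covering the first $q+1$ edges. If $s=1$, then $w$ is placed in the position covering the second to the $(q+1)$st edge.
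\end{itemize}
A run containing $b$ vertices of $A$ has $qb$ edges if it is plain or special, $qb+1$ edges if it is long, and $qb-1$ edges if it is short. If $\Delta\geq0$ we use $\Delta$ long runs. Otherwise we use $|\Delta|$ short runs, supplied by Claim~\ref{surplus}. Next we use one special run for each $w\in W$. By (E2), and since $\rho\ll\gamma$, the required neighbours can be chosen distinct and previously unused. Every remaining vertex of $A$ gets a plain run. The runs have $q|A|+\Delta=n/s$ edges in total, so they fit around $C$. Each trace is now a vertex of $A$ or an edge of $G$ meeting $A$, except that bare edges have empty trace.

Bare edges occur only if $s=1$, in which case $m\leq n/3$. They are pairwise disjoint, because a long run then has $k+1$ edges. Fill their positions one at a time with unused vertices of $B\setminus W$, keeping all traces supported. At each step the bare edge excludes at most $m+2\mu n$ vertices, and by (E3) the other edges through the position exclude at most $2k\gamma n$ vertices of $B$. At most $k|\Delta|$ vertices of $B\setminus W$ have been used. As $|B\setminus W|\geq n-m-2\rho n$, a choice is always available.

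Let $B'\subseteq B\setminus W$ be the set of unused vertices, so $|B'|\geq n/5$. We apply Lemma~\ref{complete} to $C$ and $B'$, with $2\gamma$ in place of $\gamma$. Condition (a) holds by construction. Condition (b) follows from (E3), since every edge with a free position has a trace meeting $A$. For (c), note that all but at most $\gamma n$ edges of $C$ have a single vertex of $A$ as their trace. Given $v\in B'$, by (E2) this vertex is a non-neighbour of $v$ for at most $2(q+1)\gamma n$ edges. Hence (c) holds with room to spare, and we obtain a Hamilton $\ell$-cycle.
\end{proof}

Condition (N3) can fail only for loose cycles in $3$-graphs. In this case $H$ resembles two cliques, and we join a spanning path of each through two shared vertices.

\begin{lemma}\label{cliques}
Suppose that $(k,\ell)=(3,1)$, and that some partition of $V(H)$ into sets $X_0$ and $Y_0$ of size $m=n/2$ is crossed by fewer than $\mu n^2$ edges of $G$. Then $H$ contains a loose Hamilton cycle.
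\end{lemma}

\begin{proof}
Let $X$ be the set of vertices with at most $\gamma n$ neighbours in $Y_0$, and $Y$ the set of vertices with at most $\gamma n$ neighbours in $X_0$. These sets are disjoint, since $\delta_1^+(H)\geq n/2$. Let $Z$ be the set of all other vertices. We have $|X_0\setminus X|+|Y_0\setminus Y|\leq2\mu n/\gamma\leq\rho n$. So $|Z|\leq\rho n$, and each vertex of $Z$ has at least $\gamma n/2$ neighbours in each of $X$ and $Y$. A supported set of size at most two which meets $X$ has at least $m-1-\gamma n$ non-neighbours in $Y_0$, and hence at most $2\gamma n$ non-neighbours in $X$. The same holds with the two sides exchanged.

No edge $xy$ of $G$ joins $X$ to $Y$, as otherwise $\delta^+(H)\leq|N(x)\cap N(y)|\leq2\gamma n$. The bound on $\delta_1^+(H)$ therefore shows that $|X|+|Z|$ and $|Y|+|Z|$ are both at least $m+1+\iota$. Adding these inequalities gives $|Z|\geq2+2\iota$. Choose distinct $z_1,z_2\in Z$, and split the rest of $Z$ into sets $Z_X$ and $Z_Y$ so that $|X\cup Z_X|$ is odd. This is clearly possible if $|Z|\geq3$. If $|Z|=2$, then $\iota=0$, so $m$ is even and $|X|=m-1$ is already odd. Since $n$ is even, $|Y\cup Z_Y|$ is odd too.

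Take an abstract loose path on $|X\cup Z_X|+2$ positions. Place $z_1$ and $z_2$ at its ends and the vertices of $Z_X$ in other odd positions, so that no edge receives two of these vertices. Each edge has one even position, which lies in no other edge. Fill the even positions with distinct vertices of $X$, beginning with the edges which contain a vertex of $Z$, and using a neighbour of that vertex in each such edge.

At least $n/5$ positions remain free, and their number equals the number of unused vertices of $X$. Every trace is supported and meets $X$. For each unused $v\in X$, all but at most $2\gamma n+2|Z|$ traces consist of a single neighbour of $v$. So Lemma~\ref{complete}, with $2\gamma$ in place of $\gamma$, gives a loose path from $z_1$ to $z_2$ with interior $X\cup Z_X$. In the same way we find one with interior $Y\cup Z_Y$. The two paths form a loose Hamilton cycle.
\end{proof}

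\begin{proof}[Proof of Theorem~\ref{exact}]
We have $\delta_1^+(H)\geq n-m\geq\sigma_1n$. For $j\geq2$ we have $\sigma_1-\sigma_j\geq p_2>1/(2k)$, so $\delta_j^+(H)\geq\delta^+(H)\geq(\sigma_j+\mu)n$. Thus (N1) holds. If (N2) fails, apply Lemma~\ref{sparse}. If (N3) fails, then $t=2$, since otherwise $\delta_\ell^+(H)\geq(2/3-\mu)n$. As $t\geq\ell+1$ and $t\geq s$, this means that $(k,\ell)=(3,1)$, and Lemma~\ref{cliques} applies. In the remaining case $H$ is $\mu$-nonextremal, and Theorem~\ref{nonext} gives a Hamilton $\ell$-cycle.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BLP} J.~Balogh, N.~Lemons and C.~Palmer, Maximum size intersecting families of bounded minimum positive co-degree, \emph{SIAM J. Discrete Math.} 35 (2021), 1525--1535.
\bibitem{Chung} F.~R.~K.~Chung, Regularity lemmas for hypergraphs and quasi-randomness, \emph{Random Structures Algorithms} 2 (1991), 241--252.
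\bibitem{Dirac} G.~A.~Dirac, Some theorems on abstract graphs, \emph{Proc. London Math. Soc.} (3) 2 (1952), 69--81.
\bibitem{Erdos} P.~Erd\H{o}s, On extremal problems of graphs and generalized graphs, \emph{Israel J. Math.} 2 (1964), 183--190.
\bibitem{GHX} L.~Gan, J.~Han and H.~Xu, Exact minimum co-degree conditions for $\ell$-Hamiltonicity in hypergraphs, preprint.
\bibitem{HM} A.~Halfpap and V.~Magnan, Positive co-degree thresholds for spanning structures, \emph{Electron. J. Combin.} 33 (2026), P1.48.
\bibitem{HS} H.~H\`an and M.~Schacht, Dirac-type results for loose Hamilton cycles in uniform hypergraphs, \emph{J. Combin. Theory Ser. B} 100 (2010), 332--346.
\bibitem{HZ} J.~Han and Y.~Zhao, Minimum codegree threshold for Hamilton $\ell$-cycles in $k$-uniform hypergraphs, \emph{J. Combin. Theory Ser. A} 132 (2015), 194--223.
\bibitem{ILMPS} F.~Illingworth, R.~Lang, A.~M\"uyesser, O.~Parczyk and A.~Sgueglia, Spanning spheres in Dirac hypergraphs, \emph{Combinatorica} 45 (2025).
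\bibitem{JLR} S.~Janson, T.~{\L}uczak and A.~Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.
\bibitem{KKMO} P.~Keevash, D.~K\"uhn, R.~Mycroft and D.~Osthus, Loose Hamilton cycles in hypergraphs, \emph{Discrete Math.} 311 (2011), 544--559.
\bibitem{KM} P.~Keevash and R.~Mycroft, A geometric theory for hypergraph matching, \emph{Mem. Amer. Math. Soc.} 233 (2015), no.~1098.
\bibitem{KMO} D.~K\"uhn, R.~Mycroft and D.~Osthus, Hamilton $\ell$-cycles in uniform hypergraphs, \emph{J. Combin. Theory Ser. A} 117 (2010), 910--927.
\bibitem{KO} D.~K\"uhn and D.~Osthus, Loose Hamilton cycles in 3-uniform hypergraphs of high minimum degree, \emph{J. Combin. Theory Ser. B} 96 (2006), 767--821.
\bibitem{Lang} R.~Lang, Tiling dense hypergraphs, arXiv:2308.12281.
\bibitem{LSband} R.~Lang and N.~Sanhueza-Matamala, A hypergraph bandwidth theorem, arXiv:2412.14891.
\bibitem{LSloose} R.~Lang and N.~Sanhueza-Matamala, Loose Hamiltonicity, arXiv:2512.08837.
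\bibitem{LR} S.~Letzter and A.~Ranganathan, Exact supported co-degree bounds for Hamilton cycles, arXiv:2512.07751.
\bibitem{LY} H.~Lu and F.~Yuan, On the codegree threshold for Hamilton $\ell$-cycles in $k$-uniform hypergraphs, arXiv:2607.09245.
\bibitem{McD} C.~McDiarmid, On the method of bounded differences, in \emph{Surveys in Combinatorics 1989}, Cambridge University Press, 1989, 148--188.
\bibitem{MZ} R.~Mycroft and C.~Z\'arate-Guer\'en, Positive codegree thresholds for Hamilton cycles in hypergraphs, arXiv:2505.11400.
\bibitem{MZmatch} R.~Mycroft and C.~Z\'arate-Guer\'en, Positive codegree thresholds for perfect matchings in hypergraphs, arXiv:2505.17981.
\bibitem{RRS06} V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi, A Dirac-type theorem for 3-uniform hypergraphs, \emph{Combin. Probab. Comput.} 15 (2006), 229--251.
\bibitem{RRS08} V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi, An approximate Dirac-type theorem for $k$-uniform hypergraphs, \emph{Combinatorica} 28 (2008), 229--260.
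\bibitem{Zhang} L.-M.~Zhang, A Chv\'atal-type codegree condition for Hamiltonian cycles in $k$-uniform hypergraphs, arXiv:2609.08613.
\end{thebibliography}
\end{document}
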